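\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\pa}{\partial}
\newcommand{\e}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\RR}{\mathbb R}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cR}{\mathcal R}
\newcommand{\cB}{\mathcal B}

\title[A short proof of quantized blow up]{A short proof of quantized blow up for the corotational harmonic heat flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the 1-corotational harmonic heat flow from $\RR^2$ into a compact surface of revolution. Rapha\"el and Schweyer proved that for each integer $L\ge1$ there are smooth solutions, starting arbitrarily close to the least energy harmonic map $Q$, which concentrate $Q$ in finite time at the scale
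$$\la(t)=c\,(1+o(1))\frac{(T-t)^L}{|\log(T-t)|^{\frac{2L}{2L-1}}}.$$
We give a short and self contained proof of this theorem. It rests on one Gaussian $L^2$ estimate for the Bogomol'nyi variable in self similar coordinates, and on the evolution of $L+1$ explicit moments of the solution. It needs no corrections to the profile $Q$, no high order Sobolev norms, and no spectral or coercivity theory for the operator linearized at $Q$.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Corotational flows}

Let $g$ be a function such that
\begin{equation}\label{H}
\left\{\begin{array}{l}
g\in\mathcal C^\infty(\RR)\ \text{is odd and $2\pi$ periodic},\\
g(0)=g(\pi)=0,\quad g>0\ \text{on}\ (0,\pi),\\
g'(0)=1,\quad g'(\pi)=-1.
\end{array}\right.
\end{equation}
Consider the surface with metric $du^2+g(u)^2d\theta^2$; the round sphere is the case $g=\sin$. For maps from $\RR^2$ into this surface of the form $(r,\theta)\mapsto(u(t,r),\theta)$, the gradient flow of the Dirichlet energy reads
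\begin{equation}\label{flow}
\pa_tu=\pa_r^2u+\frac{\pa_ru}{r}-\frac{f(u)}{r^2},\qquad f=gg',\qquad u|_{t=0}=u_0.
\end{equation}
The scaling $u\mapsto u(\la^2t,\la r)$ preserves both the equation and the energy. The least energy harmonic map solves
$$yQ'(y)=g(Q(y)),\qquad Q(0)=0,\qquad Q(+\infty)=\pi.$$
Separation of variables shows that $Q$ is unique up to dilation, and that it extends to a smooth odd function with $Q'>0$. We fix the dilation by
\begin{equation}\label{tail}
Q(y)=\pi-\frac2y+O\Big(\frac1{y^3}\Big)\quad\text{as}\quad y\to+\infty.
\end{equation}

\subsection{The blow up problem}

Struwe \cite{St85} showed that the two dimensional flow can only become singular by concentrating harmonic maps, and Chang, Ding and Ye \cite{CDY} showed that this may happen in finite time. Using matched asymptotics, van den Berg, Hulshof and King \cite{BHK} predicted a sequence of concentration rates indexed by an integer $L\ge1$. Rapha\"el and Schweyer constructed the corresponding solutions, for $L=1$ in \cite{RS1} and for all $L$ in \cite{RS2}. For the sphere, D\'avila, del Pino and Wei \cite{DPW} later obtained the rate $L=1$ without symmetry by a gluing method. It is also known that for the sphere every finite time singularity of \eqref{flow} carries exactly one bubble, see Jendrej and Lawrie \cite{JL} and T.~Kim \cite{Kim}. These last results do not determine the rate.

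To our knowledge, \cite{RS2} contains the only proof for $L\ge2$. It builds an approximate solution of order $L+2$ from the generalized kernel of the linearized operator, and controls the remainder by a hierarchy of energies with up to $2L+2$ derivatives. The same scheme underlies the recent work of Jendrej, Xu, Yuan and Zhao \cite{JXYZ} on Schr\"odinger maps.

\subsection{Statement of the result}

Our purpose is to give an elementary proof of \cite[Theorem 1.1]{RS2}, in the following slightly more precise form. We write $Q_\la(r)=Q(r/\la)$, and we let $\cH$ be the energy space, with norm
$$\|\e\|_{\cH}^2=\int_0^\infty\Big(|\pa_r\e|^2+\frac{\e^2}{r^2}\Big)r\,dr.$$

\begin{theorem}[Quantized blow up rates]\label{main}
Assume \eqref{H}. Let $L\ge1$ be an integer and let $\eta>0$. There exists $u_0\in Q+\mathcal C_c^\infty(0,\infty)$ with $\|u_0-Q\|_{\cH}\le\eta$ such that the solution of \eqref{flow} blows up at a finite time $T$, and
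\begin{equation}\label{conv}
u(t)-Q_{\la(t)}\to u^*\quad\text{in}\ \cH\quad\text{as}\ t\to T
\end{equation}
for some $u^*\in\cH$, where
\begin{equation}\label{rate}
\la(t)=c(u_0)\Big(1+O\big(|\log(T-t)|^{-\frac12}\big)\Big)\frac{(T-t)^L}{|\log(T-t)|^{\frac{2L}{2L-1}}},\qquad c(u_0)>0.
\end{equation}
\end{theorem}

\noindent{\it Comments on the result.}

\smallskip
{\it 1. What is used.} Apart from calculus, we use the completeness of the Laguerre polynomials, Brouwer's theorem, and basic parabolic theory: local existence, local regularity and the comparison principle. The comparison principle only enters the blow up criterion of Lemma \ref{criterion}. No result of \cite{RS1,RS2} is needed.

\smallskip
{\it 2. Origin of the ideas.} Our main unknown is the Bogomol'nyi variable $q=\pa_ru-g(u)/r$ of \cite{Bog}, which is the corotational form of the generalized Hasimoto transform \cite{CSU}. Estimating $q$ first and recovering the map afterwards is the approach of Gustafson, Tsai and their collaborators \cite{GKT,GGT,GNT}. Blow up constructions have used its linearization \cite{RR,RS1,RS2}, and a nonlinear analogue for the Chern--Simons--Schr\"odinger equation \cite{KKO}. Gaussian energy identities go back to Giga and Kohn \cite{GK} and Struwe \cite{St88}. Selecting one eigenmode in self similar variables, and removing the lower ones by a topological argument, is the method of Herrero and Vel\'azquez \cite{HV}. It underlies the formal analysis of \cite{BHK}, and we run the topological step as in \cite{CMM,RS2}.

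The rigorous works closest in spirit to ours are those of Had\v zi\'c and Rapha\"el \cite{HR} on the Stefan problem and of Collot, Ghoul, Masmoudi and Nguyen \cite{CGMN} on the Keller--Segel system. They obtain logarithmic corrections by diagonalizing a singularly perturbed operator which depends on the scale. Here that step is replaced by the exact identities of Lemma \ref{identities} and the fixed time relation \eqref{nu}, so that only the unperturbed eigenfunctions appear.

\smallskip
{\it 3. Scope.} The high order estimates of \cite{RS2} give information beyond the statement of the theorem, such as the Sobolev regularity of $u^*$, and they extend to dispersive equations. We do not address these points, nor the stability of the solutions. We shoot with $L$ parameters, instead of $L-1$ in \cite{RS2}, because we prescribe the blow up time.

\medskip
\noindent{\bf Notations.} Integrals without bounds are over $(0,\infty)$, and the measure is always displayed. The spaces $L^2$ and $L^2(r_1,r_2)$ refer to the measure $r\,dr$. The constants in $C$, $O(\cdot)$ and $\lesssim$ depend only on $g$ and $L$, except in \eqref{rate} and in Section \ref{end}, where they may depend on the solution. We set
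$$v=\pi-u,\qquad W=1+g'(u),\qquad N=N(u)=\pi-u-g(u).$$
By \eqref{H}, $g$ is odd about $\pi$. Hence
\begin{equation}\label{WN}
|W|=|N'(u)|\lesssim v^2,\qquad |N|\lesssim|v|^3.
\end{equation}

\subsection{Strategy of the proof}

We fix the blow up time to be $1$ and use the variables $s=-\log(1-t)$, $z=r/\sqrt{1-t}$. The bubble then has size $\nu=\la/\sqrt{1-t}$, and $q$ becomes $p=\pa_zu-g(u)/z$.

\smallskip
\noindent\emph{(i) The bubble is a point mass.} Away from the origin, $p$ nearly solves the two dimensional heat equation in self similar form. Its modes are Laguerre polynomials $\phi_1,\phi_2,\dots$, and we look for a solution with $p\approx b(s)\phi_L$. The bubble acts on $p$ through the measure $N\,dz$, which is close to a mass $2\nu$ at the origin. Testing the equation against $\phi_L$ gives
$$b_s+\Big(L-\frac12\Big)b\approx-L\nu.$$

\noindent\emph{(ii) The size of the bubble.} A further moment $b_0$ of the solution satisfies $b_0\approx2\nu|\log\nu|-b/L$ at each fixed time. This moment is unstable, and keeping it small forces $\nu\approx b/(2L|\log b|)$. Thus $\ell=|\log b|$ obeys
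$$\ell_s\approx L-\frac12+\frac1{2\ell},$$
which integrates to \eqref{rate}. The scale $\nu$ is never differentiated.

\smallskip
\noindent\emph{(iii) The other modes.} The Gaussian energy identity for $p$ and the gap in the Laguerre spectrum show that the modes $j>L$ have size $O(b/\sqrt\ell)$. This rough bound is enough, because it produces the integrable error $O(s^{-3/2})$ in the equation for $\ell$. The moment $b_0$ and the modes $j<L$ are controlled by Brouwer's theorem.

\smallskip
Section \ref{sec2} collects the properties of the Bogomol'nyi variable. In Section \ref{sec3} we define the trapped regime and reduce the dynamics to three scalar differential inequalities. In Section \ref{sec4} we find a solution which stays trapped and prove Theorem \ref{main}.

\section{The Bogomol'nyi variable}\label{sec2}

All our data belong to $Q_{\la_0}+\mathcal C_c^\infty(0,\infty)$ for some $\la_0>0$. By Lemma \ref{cauchy}, the solution is smooth on a maximal interval $[0,T)$, with $u(t,0)=0$ and $u(t,\infty)=\pi$. Its derivatives are bounded locally in time, which justifies the integrations by parts below.

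\subsection{Dissipation of energy}

Let
$$q=\pa_ru-\frac{g(u)}r.$$
This function is smooth, lies in $L^2$, and vanishes at $r=0$. The flow \eqref{flow} gives
\begin{equation}\label{eqq}
\pa_tu=\pa_rq+\frac Wrq,\qquad \pa_tq=\Big(\pa_r+\frac{1-W}r\Big)\pa_tu.
\end{equation}
For a Lipschitz function $\chi(r)$ with bounded support, we deduce
$$\frac12\frac d{dt}\int\chi^2q^2\,r\,dr=-\int\big(\chi^2(\pa_tu)^2+2\chi\chi'q\,\pa_tu\big)r\,dr\le\int(\chi'q)^2\,r\,dr.$$
Hence, for $t_1\le t$,
\begin{equation}\label{local}
\|\chi q(t)\|_{L^2}^2\le\|\chi q(t_1)\|_{L^2}^2+2\int_{t_1}^t\|\chi'q(t')\|_{L^2}^2\,dt'.
\end{equation}
By truncation, \eqref{local} remains true if $\chi$ is constant near infinity. In particular, $\|q(t)\|_{L^2}$ is nonincreasing.

\subsection{Recovering the map}

At each time we define the scale and the remainder by
$$\la=\min\{r>0:\ u(r)=Q(1)\},\qquad\e=u-Q_\la.$$

\begin{lemma}[Fixed time bounds]\label{static}
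There is $\delta_0>0$ such that if $\|q\|_{L^2}\le\delta_0$, then for all $r>0$,
\begin{gather}
|\e(r)|\lesssim\Big|\int_\la^r\min\Big(\frac r{r'},\frac{r'}r\Big)^{\frac12}|q(r')|\,dr'\Big|,\label{kernel}\\
|\e(r)|\lesssim\|q\|_{L^2(0,\max(r,\la))},\qquad\|\e/r\|_{L^2}\lesssim\|q\|_{L^2},\label{eps}\\
|q(r)|^2\lesssim\log\Big(2+\frac r\la\Big)\Big\|\pa_rq+\frac Wrq\Big\|_{L^2(0,r)}^2.\label{supq}
\end{gather}
\end{lemma}

\begin{proof}
By scaling we may assume $\la=1$. In the variable $x=\log r$,
$$\pa_x\e=\gamma\e+rq,\qquad\e|_{x=0}=0,\qquad\gamma=\int_0^1g'(Q+\theta\e)\,d\theta,$$
and $\int_\RR(rq)^2dx=\|q\|_{L^2}^2$. The function $g'(Q(e^x))+\operatorname{sign}x$ is integrable on $\RR$. So on the largest interval around $x=0$ where $\|g''\|_{L^\infty}|\e|\le\frac12$, we have
$$\int_{x'}^x\gamma\le C-\frac12|x-x'|\quad\text{for $x'$ between $0$ and $x$}.$$
Variation of constants gives \eqref{kernel} on this interval, and Cauchy--Schwarz gives $|\e|\lesssim\delta_0$ there. For small $\delta_0$, the interval is therefore all of $\RR$. The bounds \eqref{eps} follow from \eqref{kernel} by the inequalities of Cauchy--Schwarz and Young.

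For $r\le1$ we have $W\ge g'(Q)\ge1-Cr^2$. Moreover, by \eqref{WN}, \eqref{tail} and \eqref{eps},
$$\int_1^\infty|W|\,\frac{dr}r\lesssim\int_1^\infty\big((\pi-Q)^2+\e^2\big)\frac{dr}r\lesssim1.$$
Thus, for $0<r'\le r$,
$$E(r',r):=\exp\Big(-\int_{r'}^rW(\xi)\frac{d\xi}\xi\Big)\lesssim\frac{\min(r',1)}{\min(r,1)}.$$
This yields $\int_0^rE(r',r)^2\,dr'/r'\lesssim\log(2+r)$. Since
$$q(r)=\int_0^rE(r',r)\Big(\pa_rq+\frac Wrq\Big)(r')\,dr',$$
the bound \eqref{supq} follows from Cauchy--Schwarz.
\end{proof}

We decrease $\delta_0$ so that \eqref{eps} implies $|\e|\le\min\big(1,\frac12(\pi-Q(1))\big)$. From now on we assume $\|q(0)\|_{L^2}\le\delta_0$. Then Lemma \ref{static} applies at all times, and $-1\le u\le\pi+1$.

\begin{lemma}[Blow up criterion]\label{criterion}
If $T<\infty$, then $\inf_{[0,T)}\la=0$.
\end{lemma}

\begin{proof}
We use harmonic maps as barriers, as in \cite{CD}. Suppose that $\la\ge\la_*>0$ on $[0,T)$. Then $|u|\le\frac12(\pi+Q(1))<\pi$ for $r\le\la_*$. Since also $u_0/r$ is bounded, for small $\mu>0$ we have $|u|\le Q_\mu$ on $\{t=0,\ r\le\la_*\}$ and on $\{r=\la_*\}$. The functions $u/r$ and $\pm Q_\mu/r$ solve the same semilinear heat equation \eqref{fourd} on $\RR^4$. By comparison, $|u|\le Q_\mu$ for $r\le\la_*$ and $t<T$. As $u$ is bounded, $u/r$ is bounded on $[0,T)\times(0,\infty)$, which contradicts Lemma \ref{cauchy}.
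\end{proof}

\subsection{Self similar variables}

For $t<\min(T,1)$, let
$$s=-\log(1-t),\qquad z=\frac r{\sqrt{1-t}},\qquad\nu=\frac\la{\sqrt{1-t}}.$$
We regard $u$ and $\e=u-Q_\nu$ as functions of $(s,z)$, and we set
$$p=\pa_zu-\frac{g(u)}z=\sqrt{1-t}\;q,\qquad\tau=\pa_zp+\frac Wzp.$$
Lemma \ref{static} is scale invariant, so it holds with $(z,\nu,p)$ in place of $(r,\la,q)$. The equations \eqref{eqq} become
\begin{equation}\label{eqp}
\pa_su+\frac z2\pa_zu=\tau,\qquad\pa_sp+\frac12\pa_z(zp)=\frac1z\pa_z(z\tau)-\frac Wz\tau,
\end{equation}
and the definition of $p$ can be written
\begin{equation}\label{zp}
zp-N=-\pa_z(zv).
\end{equation}

We use the Gaussian scalar product
$$\langle F,G\rangle=\frac12\int FG\,\rho\,z\,dz,\qquad\|F\|^2=\langle F,F\rangle,\qquad\rho=e^{-z^2/4},$$
for which $\cL=\pa_z^2+(\frac1z-\frac z2)\pa_z$ satisfies $\langle\cL F,G\rangle=-\langle F',G'\rangle$. The Laguerre polynomials
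$$\phi_j(z)=\sum_{i=0}^{j-1}\binom{j-1}i\frac{(-z^2/4)^i}{i!},\qquad j\ge1,$$
form an orthonormal basis, with $\cL\phi_j=-(j-1)\phi_j$ and $\phi_j(0)=1$; see \cite[Chapter V]{Sz}. Let $\Pi$ be the orthogonal projection onto $\{\phi_1,\dots,\phi_L\}^\perp$. Then
\begin{equation}\label{gap}
\sqrt L\,\|\Pi F\|\le\|F'\|\quad\text{for every Lipschitz function $F$}.
\end{equation}

We need two more explicit functions. The first is
$$\kappa(z)=\int_z^\infty\rho(z')\frac{dz'}{z'}.$$
It satisfies $\kappa=-\log z+O(1+z)$ and $0<\kappa\lesssim(1+|\log z|)\rho$. An integration by parts gives $\int(z^2/4)^i\kappa\,z\,dz=i!/(i+1)$, and so
\begin{equation}\label{kappa}
\int\phi_j\,\kappa\,z\,dz=\sum_{i=0}^{j-1}\binom{j-1}i\frac{(-1)^i}{i+1}=\int_0^1(1-\xi)^{j-1}d\xi=\frac1j.
\end{equation}

The second is an integrating factor $\omega$, which we introduce together with a primitive:
$$\omega(u)=\frac{u^2}{\pi^2}\exp\int_\pi^u\Big(\frac{1+g'(\xi)}{g(\xi)}-\frac2\xi\Big)d\xi,\qquad\Omega(u)=\int_u^\pi\omega(\xi)\,d\xi.$$
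For the sphere, $\omega=\sin^2(u/2)$. By \eqref{H}, the integrand in the definition of $\omega$ is smooth on $(-\pi,2\pi)$. Hence $\omega$ is smooth there, and on $[-1,\pi+1]$,
\begin{equation}\label{omega}
g\,\omega'=(1+g')\,\omega,\qquad\omega(u)=1+O(v^2),\qquad\Omega(u)=v+O(|v|^3).
\end{equation}
The function $I(\nu)=\int\Omega(Q_\nu)\rho\,dz$ is positive and increasing. Splitting the integral at $z=\nu$ and using \eqref{tail}, we get
\begin{equation}\label{I}
I(\nu)=2\nu|\log\nu|+O(\nu)\quad\text{as}\quad\nu\to0.
\end{equation}

\begin{lemma}[Exact identities]\label{identities}
There holds
\begin{gather}
\pa_s(zp-N)=z\Big(\cL-\frac12\Big)p+\frac z2\pa_zN+\pa_z(Wp),\label{id1}\\
\pa_s\Omega(u)+\frac z2\pa_z\Omega(u)+\pa_z\big(\omega(u)p\big)=\omega'(u)p^2,\label{id2}\\
\frac12\frac d{ds}\|p\|^2+\frac12\|p\|^2+\|\tau\|^2=\frac12\langle Wp,p\rangle.\label{id3}
\end{gather}
\end{lemma}

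\begin{proof}
By \eqref{zp} and \eqref{eqp},
$$\pa_s(zp-N)=\pa_z(z\pa_su)=\pa_z(z\pa_zp+Wp)-\frac12\pa_z(z^2\pa_zu).$$
Moreover $\pa_z(z^2\pa_zu)=-z\pa_z^2(zv)=z\pa_z(zp-N)$, and \eqref{id1} follows.

Next, $(\pa_s+\frac z2\pa_z)\Omega(u)=-\omega\tau$. On the other hand, \eqref{omega} gives
$$\pa_z(\omega p)=\omega\pa_zp+\omega'\Big(p+\frac gz\Big)p=\omega\tau+\omega'p^2.$$
This proves \eqref{id2}.

Finally, we pair the second equation of \eqref{eqp} with $p$ and integrate by parts:
$$\frac12\frac d{ds}\|p\|^2+\frac12\|p\|^2+\frac12\langle z\pa_zp,p\rangle=-\|\tau\|^2+\frac12\langle z\tau,p\rangle.$$
Since $z\tau=z\pa_zp+Wp$, this is \eqref{id3}.
\end{proof}

\section{The trapped regime}\label{sec3}

\subsection{Setting up the bootstrap}

We follow the $L+1$ moments
\begin{equation}\label{defb}
b_0=\int\Omega(u)\rho\,dz,\qquad b_j=\frac12\int(zp-N)\phi_j\rho\,dz=\frac12\int zv\,(\phi_j\rho)'dz,\quad1\le j\le L.
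\end{equation}
The two expressions for $b_j$ agree by \eqref{zp}. We write $b=b_L$, and when $b>0$ we set
$$\ell=-\log b,\qquad U=\frac1b(b_0,\dots,b_{L-1}),\qquad Y=\frac1{b^2}\Big(\|p\|^2-\sum_{j=1}^Lb_j^2\Big).$$
The vector $U$ measures the unstable modes, and $Y$ measures the stable ones.

Let $\delta\in(0,\delta_0]$ be a small constant, to be fixed in terms of $g$ and $L$. None of the implicit constants below depends on $\delta$. We assume $\|q(0)\|_{L^2}\le\delta$, and we say that the solution is \emph{trapped} at time $s$ if it exists at that time and
\begin{equation}\label{trap}
0<b<\delta,\qquad|U|^2<\delta,\qquad|Y|<\delta.
\end{equation}

\begin{proposition}[Bootstrap]\label{boot}
Let $\delta$ be small enough. For every $\eta>0$ there are $\la_0>0$ and $u_0\in Q_{\la_0}+\mathcal C_c^\infty(0,\infty)$, with $\|u_0-Q_{\la_0}\|_{\cH}\le\eta$ and $\|q(0)\|_{L^2}\le\delta$, such that the solution is trapped for all $s\ge0$.
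\end{proposition}

This is proved in Section \ref{sec4}. In the rest of the present section we work at a time when \eqref{trap} holds. In particular $|b_j|\le b$ and $\|p\|\le2b$. We decompose
$$p=\bar p+h,\qquad\bar p=\sum_{j=1}^La_j\phi_j,\qquad a_j=\langle p,\phi_j\rangle,\qquad h=\Pi p,$$
and we let
$$\cR=\tau-\pa_z\bar p=\pa_zh+\frac Wzp,\qquad\sigma=|U|+|Y|^{\frac12}+\ell^{-\frac12}.$$
Note that $\sigma$ is small when $\delta$ is small.

\subsection{The size of the bubble}

\begin{lemma}[The bubble as a point mass]\label{mass}
For every polynomial $P$, with constants which also depend on $P$,
\begin{gather}
\|vP\|\lesssim b^{\frac12},\qquad\int z|v|^3|P|\rho\,dz\lesssim b^{\frac32},\label{small}\\
\int NP\rho\,dz=2\nu P(0)+O(b^{\frac32}).\label{dirac}
\end{gather}
Moreover,
\begin{gather}
a_j=b_j+\nu+O(b^{\frac32})\quad(1\le j\le L),\qquad\|h\|^2=b^2Y+O(b^2/\ell),\label{ab}\\
\nu=\frac b{2L\ell}\big(1+O(\sigma)\big).\label{nu}
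\end{gather}
\end{lemma}

\begin{proof}
{\bf step 1} Rough bounds. We have
\begin{equation}\label{Ib}
I(\nu)\le|b_0|+C\int|\e|\rho\,dz,
\end{equation}
and $|\e|\lesssim\delta$ by \eqref{eps}. Hence $I(\nu)\lesssim\delta$, so that $\nu$ is small. Now \eqref{eps} gives
$$|\e(z)|\lesssim\|p\|_{L^2(0,\max(z,1))}\lesssim b\rho^{-\frac12}.$$
Going back to \eqref{Ib} and using \eqref{I}, we find
\begin{equation}\label{roughnu}
\nu|\log\nu|\lesssim b,\quad\text{and so}\quad\nu\lesssim b/\ell.
\end{equation}
The geometric mean of the two bounds on $\e$, and \eqref{tail}, give
\begin{equation}\label{pointwise}
|\e|\lesssim\min\big(\delta,b^{\frac12}\rho^{-\frac14}\big),\qquad|v|\lesssim\frac\nu{\nu+z}+|\e|.
\end{equation}
The estimates \eqref{small} follow by integration, and so does $\int|v|^3\rho\,dz\lesssim b/\ell$.

\smallskip
{\bf step 2} The measure $N\,dz$. Let $\psi=P\rho$ or $\psi=\kappa$. By \eqref{WN},
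$$|N(u)-N(Q_\nu)|\lesssim|\e|\frac{\nu^2}{(\nu+z)^2}+|\e|^3.$$
By \eqref{pointwise} and \eqref{roughnu}, the integral of the right side against $|\psi|\,dz$ is $O(b^{1/2}\nu|\log\nu|+b^{3/2})=O(b^{3/2})$. Thus
$$\int N\psi\,dz=\nu\int N(Q(y))\,\psi(\nu y)\,dy+O(b^{\frac32}).$$
The function $N(Q)=\pa_y\big(y(\pi-Q)\big)$ is $O((1+y)^{-3})$, and its integral equals $2$ by \eqref{tail}. For $\psi=P\rho$ we have $\psi(\nu y)=P(0)+O(\nu y)$, which proves \eqref{dirac}. For $\psi=\kappa$ we have $\psi(\nu y)=|\log\nu|+O(1+|\log y|+y)$, which gives
\begin{equation}\label{Nkappa}
\int N\kappa\,dz=2\nu|\log\nu|+O(b/\ell).
\end{equation}

{\bf step 3} Conclusion. Since $a_j-b_j=\frac12\int N\phi_j\rho\,dz$, the first part of \eqref{ab} follows from \eqref{dirac}. The second part then follows from $\|h\|^2=\|p\|^2-\sum a_j^2$ and \eqref{roughnu}.

Next we use $\rho=-z\kappa'$ and \eqref{zp} to write
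$$\int v\rho\,dz=\int\pa_z(zv)\,\kappa\,dz=\int N\kappa\,dz-\int p\,\kappa\,z\,dz.$$
The left side is $b_0+O(b/\ell)$, by \eqref{omega} and step 1. By \eqref{kappa} and $\|\kappa/\rho\|<\infty$, the last integral is $\sum a_j/j+O(\|h\|)$. With \eqref{Nkappa} and \eqref{ab}, we obtain
$$2\nu|\log\nu|=b_0+\sum_{j=1}^L\frac{b_j}j+O\Big(\|h\|+\frac b\ell\Big)=\frac bL\big(1+O(\sigma)\big).$$
Taking logarithms gives $|\log\nu|=\ell+O(\log\ell)=\ell(1+O(\sigma))$, and \eqref{nu} follows.
\end{proof}

\begin{lemma}[Quadratic terms]\label{quad}
There holds
\begin{equation}\label{quadratic}
\int p^2\rho\,dz\lesssim\ell\big(\|\cR\|^2+b^2\big),\qquad\|vp\|^2\lesssim\delta\big(\|h\|^2+\|\cR\|^2\big)+b^3.
\end{equation}
\end{lemma}

\begin{proof}
For $z\le1$, \eqref{supq} and \eqref{nu} give $p^2\lesssim\ell\|\tau\|^2\lesssim\ell(\|\cR\|^2+b^2)$. The region $z\ge1$ contributes at most $2\|p\|^2$ to the first integral. This proves the first bound. By \eqref{pointwise} and $z\nu^2/(\nu+z)^2\le\nu$,
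$$\|vp\|^2\lesssim\nu\int p^2\rho\,dz+\|\e h\|^2+\|\e\bar p\|^2\lesssim b\big(\|\cR\|^2+b^2\big)+\delta^2\|h\|^2+b^3,$$
which proves the second.
\end{proof}

\subsection{Equations for the moments}

\begin{lemma}[Evolution of the moments]\label{moments}
There holds
\begin{align}
(b_j)_s+\Big(j-\frac12\Big)b_j&=-j\nu+O(b^{\frac32}),\qquad1\le j\le L,\label{bj}\\
(b_0)_s-\frac12b_0&=O\Big(\frac b\ell+\ell\|\cR\|^2\Big).\label{bzero}
\end{align}
\end{lemma}

\begin{proof}
We integrate \eqref{id1} against $\frac12\phi_j\rho\,dz$. There is no boundary term since $p(s,0)=0$, and we get
$$(b_j)_s=-\Big(j-\frac12\Big)a_j-\frac14\int N(z\phi_j\rho)'dz-\frac12\int Wp\,(\phi_j\rho)'dz.$$
By \eqref{dirac}, the second term is $-\frac\nu2+O(b^{3/2})$. We have $(\phi_j\rho)'=zP\rho$ for a polynomial $P$, so the third term is $O(\|vP\|\|p\|)=O(b^{3/2})$. Inserting \eqref{ab} yields \eqref{bj}.

We now integrate \eqref{id2} against $\rho\,dz$:
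$$(b_0)_s=\frac12b_0+\frac12\int z\,\Omega(u)\rho'dz-\langle\omega(u)p,1\rangle+\int\omega'(u)p^2\rho\,dz.$$
Recall that $\phi_1=1$. By \eqref{omega} and \eqref{small}, the second and third terms add up to $b_1-a_1+O(b^{3/2})=O(b/\ell)$. The last term is bounded by \eqref{quadratic}, and \eqref{bzero} follows.
\end{proof}

\subsection{The Lyapunov monotonicity}

\begin{proposition}[Reduced dynamics]\label{reduced}
Let $Z=|U|^2-Y$. There is $K=K(g,L)$ such that, for small $\delta$ and at every time when the solution is trapped,
\begin{gather}
\ell_s=L-\frac12+\frac{1+O(\sigma)}{2\ell}\in\Big[\frac12,L\Big],\label{ell}\\
Y\ge-\frac K\ell,\qquad Y_s\le-Y+\frac K\ell,\label{Y}\\
Z_s\ge Z-\frac K\ell.\label{Z}
\end{gather}
\end{proposition}

\begin{proof}
The law \eqref{ell} follows from \eqref{bj} with $j=L$ and \eqref{nu}. The lower bound on $Y$ follows from \eqref{ab}.

\smallskip
{\bf step 1} Spectral gap. Let $\zeta(z)=-\int_z^1Wp\,\frac{dz'}{z'}$ for $z\le1$, and $\zeta=0$ for $z\ge1$. The identity $\int_0^1\zeta^2z\,dz=-\int_0^1\zeta\zeta'z^2dz$ and Cauchy--Schwarz give $\|\zeta\|\lesssim\|Wp\|$. Moreover,
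$$\pa_z(h+\zeta)=\cR-\mathbf 1_{z\ge1}\frac Wzp,\qquad\|\Pi(h+\zeta)\|\ge\|h\|-\|\zeta\|.$$
So \eqref{gap} yields $\sqrt L\|h\|\le\|\cR\|+C\|vp\|$. By \eqref{quadratic}, for small $\delta$,
\begin{equation}\label{coer}
\Big(L-\frac14\Big)\|h\|^2\le\|\cR\|^2+Cb^3,\qquad\|vp\|^2\lesssim\delta\|\cR\|^2+b^3.
\end{equation}

{\bf step 2} Stable modes. We have $\langle\pa_z\bar p,\pa_zh\rangle=-\langle\cL\bar p,h\rangle=0$. Also $\pa_z\bar p/z$ is a polynomial with coefficients $O(b)$. Hence \eqref{small} gives $\langle\pa_z\bar p,\cR\rangle=\langle\pa_z\bar p/z,Wp\rangle=O(b^{5/2})$, and so
$$\frac12\|p\|^2+\|\tau\|^2=\sum_{j=1}^L\Big(j-\frac12\Big)a_j^2+\frac12\|h\|^2+\|\cR\|^2+O(b^{\frac52}).$$
By \eqref{bj} and \eqref{ab}, $b_j(b_j)_s=-(j-\frac12)a_j^2+O(b^2/\ell)$ for $1\le j\le L$. We subtract these $L$ relations from \eqref{id3}, and the low modes cancel:
$$\frac12(b^2Y)_s=-\frac12\|h\|^2-\|\cR\|^2+O\Big(\|vp\|^2+\frac{b^2}\ell\Big).$$
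We now use $b_s/b=-(L-\frac12)+O(1/\ell)$ and \eqref{ab}, and then \eqref{coer}:
\begin{align*}
\frac{b^2}2(Y_s+Y)&=\Big(L-\frac12\Big)\|h\|^2-\|\cR\|^2+O\Big(\|vp\|^2+\frac{b^2}\ell\Big)\\
&\le-\Big(\frac1{4L-1}-C\delta\Big)\|\cR\|^2+\frac{Cb^2}\ell.
\end{align*}
For small $\delta$ this gives
\begin{equation}\label{dissip}
Y_s+Y+\frac{\|\cR\|^2}{2Lb^2}\le\frac C\ell,
\end{equation}
which completes the proof of \eqref{Y}.

\smallskip
{\bf step 3} Unstable modes. By Lemma \ref{moments}, $U_j=b_j/b$ satisfies
$$(U_j)_s=(L-j)U_j+O\Big(\frac1\ell+\frac\ell b\|\cR\|^2\Big),\qquad0\le j\le L-1.$$
Combining this with \eqref{dissip}, we find
$$Z_s\ge2|U|^2+Y+\Big(\frac1{2L}-Cb\ell\Big)\frac{\|\cR\|^2}{b^2}-\frac C\ell.$$
The bracket is positive for small $\delta$. Since $2|U|^2+Y\ge Z+2Y\ge Z-C/\ell$, we obtain \eqref{Z}.
\end{proof}

\section{Closing the bootstrap and proof of Theorem \ref{main}}\label{sec4}

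We now fix $\delta\le(4L)^{-2}$ so small that the results of Section \ref{sec3} hold. Let
$$\cB=\big\{\alpha=(\alpha_0,\dots,\alpha_{L-1})\in\RR^L:\ |\alpha|^2\le\delta/2\big\}.$$

\subsection{The initial data}

\begin{lemma}[An $L$ parameter family of data]\label{data}
Let $\eta>0$. There are $\la_0>0$ and a continuous map $\alpha\mapsto e_\alpha$, from $\cB$ to a finite dimensional subspace of $\mathcal C_c^\infty(0,\infty)$, such that the data $u_0=Q_{\la_0}+e_\alpha$ satisfy, at $s=0$,
$$b>0,\qquad\|e_\alpha\|_{\cH}+\|q\|_{L^2}+b+|Y|+|U-\alpha|\le\eta.$$
\end{lemma}

\begin{proof}
At $s=0$ we have $z=r$ and $p=q$. Put $\alpha_L=1$ and
$$\phi=\sum_{j=1}^L\alpha_j\phi_j,\qquad\psi(z)=\frac1z\int_0^z\phi(z')z'dz',\qquad m=\alpha_0+\sum_{j=1}^L\frac{\alpha_j}j.$$
Then $\psi$ is an odd polynomial, and $|m-\frac1L|\le2|\alpha|\le\frac1{2L}$. Given $A>1$, choose $\chi\in\mathcal C_c^\infty(0,\infty)$ with $0\le\chi\le1$, $|z\chi'|\le1$, and $\chi=1$ on $[1/A,A]$. We define
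$$e_\alpha=\beta\chi\psi,\qquad\beta=\frac{2\la_0|\log\la_0|}m.$$
All the limits below are uniform in $\alpha\in\cB$.

First let $\la_0\to0$ with $A$ fixed. Then $\beta\to0$, $\la_0/\beta\to0$ and $\|q\|_{L^2}\lesssim\|e_\alpha\|_{\cH}\to0$. The function $p$ vanishes outside the support of $\chi$, and $Q_{\la_0}\to\pi$ on this support. Since $g'(\pi)=-1$,
$$\frac p\beta\to\tilde\phi:=(\chi\psi)'+\frac{\chi\psi}z=\chi\phi+\chi'\psi\quad\text{uniformly in }z.$$
We insert $zv=O(\la_0)-\beta z\chi\psi$ into \eqref{defb} for $j\ge1$. For $b_0$ we use \eqref{I} and $\Omega'(\pi)=-1$. This gives
$$\frac{b_j}\beta\to\langle\tilde\phi,\phi_j\rangle\quad(1\le j\le L),\qquad\frac{b_0}\beta\to m-\int\chi\psi\rho\,dz.$$
Now let $A\to\infty$. By dominated convergence $\|\tilde\phi-\phi\|\to0$, and by \eqref{kappa},
$$\int\chi\psi\rho\,dz\to\int\psi\rho\,dz=\int\phi\,\kappa\,z\,dz=m-\alpha_0.$$
Choosing $A$ large and then $\la_0$ small, we can thus make $\|p/\beta-\phi\|$ and $|b_j/\beta-\alpha_j|$, $0\le j\le L$, as small as we wish. Since $\|\phi\|^2=\sum_{j=1}^L\alpha_j^2$, the lemma follows.
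\end{proof}

\subsection{Proof of Proposition \ref{boot}}

We use the data of Lemma \ref{data}. After decreasing $\eta$, they all satisfy $\|q(0)\|_{L^2}\le\delta$ and are trapped at $s=0$, with
\begin{gather}
|Y(0)|\le\frac\delta{16},\quad\frac K{\ell(0)}\le\frac\delta{16}\qquad\text{for }\alpha\in\cB,\label{init}\\
Z(0)>\frac\delta4,\quad U(0)\cdot\alpha>0\qquad\text{for }\alpha\in\pa\cB.\label{bdry}
\end{gather}
Let $[0,S(\alpha))$ be the largest interval on which the solution is trapped. Assume for contradiction that $S(\alpha)<\infty$ for every $\alpha\in\cB$.

\smallskip
{\bf step 1} The only exit is through $Z$. On $[0,S)$ the function $\ell$ increases. Hence \eqref{init}, \eqref{Y} and \eqref{Z} give
\begin{equation}\label{improved}
|Y|\le\frac\delta{16},\qquad Z_s\ge Z-\frac\delta{16}.
\end{equation}
By \eqref{ell}, $\ell$ is bounded on $[0,S)$, and so $\la$ is bounded below by \eqref{nu}. By Lemma \ref{criterion}, the solution exists beyond the time $S$, and $0<b(S)\le b(0)<\delta$. The only condition of \eqref{trap} which can fail at $S$ is therefore the one on $U$. Thus $|U(S)|^2=\delta$ and $Z(S)>\delta/4$. We may then define
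$$s^*(\alpha)=\min\{s\ge0:\ Z(s)\ge\delta/4\}<S(\alpha).$$

{\bf step 2} Topological argument. By \eqref{improved}, $Z_s>0$ whenever $Z\ge\delta/4$. So $Z<\delta/4$ on $[0,s^*)$ and $Z>\delta/4$ on $(s^*,S)$. By Lemma \ref{cauchy}, $b$, $U$ and $Y$ are continuous in $(s,\alpha)$. It follows that $s^*$ is continuous on $\cB$, and so is the map
$$\Theta(\alpha)=U(s^*(\alpha))\in\RR^L.$$
This map does not vanish, since $|\Theta|^2=Z+Y\ge\frac\delta4-\frac\delta{16}$. By Brouwer's theorem, $-\sqrt{\delta/2}\;\Theta/|\Theta|$ has a fixed point $\alpha\in\cB$. This point lies on $\pa\cB$ and satisfies $\Theta(\alpha)\cdot\alpha<0$. But \eqref{bdry} gives $s^*(\alpha)=0$ and $\Theta(\alpha)\cdot\alpha>0$. This contradiction proves Proposition \ref{boot}.\qed

\subsection{Proof of Theorem \ref{main}}\label{end}

Let $u$ be the solution given by Proposition \ref{boot}. It exists for $0\le t<1$.

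\smallskip
{\bf step 1} Blow up rate. By \eqref{ell}, $\ell$ increases and $\ell\gtrsim1+s$. Hence \eqref{Y} gives $|Y|\lesssim1/s$. We also have $Z\le K/\ell$ at all times. Indeed, if $Z(s_1)>K/\ell(s_1)$, then $Z-K/\ell(s_1)$ grows exponentially for $s\ge s_1$ by \eqref{Z}, which contradicts \eqref{trap}. Therefore $|U|^2=Z+Y\lesssim1/s$, and $\sigma\lesssim s^{-1/2}$.

A first integration of \eqref{ell} gives $\ell=(L-\frac12)s+O(\log s)$ as $s\to\infty$. Inserting this into \eqref{ell}, we get
$$\ell_s=L-\frac12+\frac1{(2L-1)s}+O(s^{-\frac32}).$$
Thus, for some constant $\ell_\infty$,
$$\ell=\Big(L-\frac12\Big)s+\frac{\log s}{2L-1}+\ell_\infty+O(s^{-\frac12}).$$
By \eqref{nu}, there is $c>0$ such that
$$\la=e^{-\frac s2}\nu=\frac{e^{-\frac s2-\ell}}{2L\ell}\big(1+O(s^{-\frac12})\big)=c\,e^{-Ls}s^{-\frac{2L}{2L-1}}\big(1+O(s^{-\frac12})\big).$$
This is \eqref{rate} with $T=1$. Since $u(t,0)=0$ and $u(t,\la(t))=Q(1)$, we have $\|\pa_ru(t)\|_{L^\infty}\to\infty$. So the solution does blow up at $T=1$.

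\smallskip
{\bf step 2} Strong convergence. The solution is bounded. By interior parabolic estimates, $\pa_tu$ and $\pa_t\pa_ru$ are bounded on compact subsets of $\{r>0\}$, uniformly as $t\to1$. Hence $\e(t)=u(t)-Q_{\la(t)}$ converges in $\mathcal C^1_{loc}(0,\infty)$ to a function $u^*$, and $q(t)$ converges locally uniformly on $(0,\infty)$.

We claim that $q(t)$ converges in $L^2$. It suffices to show that its $L^2$ norm is uniformly small near $r=\infty$ and near $r=0$. We use \eqref{local} with cut off functions which are affine on $[R,2R]$ and constant elsewhere. At infinity,
$$\|q(t)\|_{L^2(2R,\infty)}^2\le\|q(0)\|_{L^2(R,\infty)}^2+\frac{2\delta^2}{R^2},$$
which is small for large $R$. At the origin, let $A>1$, $t_1=1-e^{-s_1}$ and $R=A\sqrt{1-t_1}$. For $t_1\le t<1$,
$$\|q(t)\|_{L^2(0,R)}^2\le\|p(s_1)\|_{L^2(0,2A)}^2+\frac{2\delta^2}{A^2}\le2e^{A^2}\|p(s_1)\|^2+\frac{2\delta^2}{A^2}.$$
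Since $\|p\|\le2b\to0$, this is small if we choose $A$ large and then $s_1$ large. The claim follows.

In the variable $x=\log r$, \eqref{kernel} bounds $|\e|$ by a constant times $e^{-|x|/2}*|rq|$. By the claim, this majorant converges in $L^2(\RR,dx)$ as $t\to1$. Dominated convergence, with a convergent majorant, gives $\e/r\to u^*/r$ in $L^2$. Since $|\pa_r\e|\lesssim|q|+|\e|/r$, the same argument gives $\pa_r\e\to\pa_ru^*$ in $L^2$. This proves \eqref{conv}.

\smallskip
{\bf step 3} Rescaling. The solution $u(\la_0^2t,\la_0r)$ has data in $Q+\mathcal C_c^\infty(0,\infty)$. These data are within $\eta$ of $Q$, because the norm of $\cH$ is scale invariant. It blows up at $T=\la_0^{-2}$, and it satisfies \eqref{conv} and \eqref{rate} with the scale $\la(\la_0^2t)/\la_0$. The proof of Theorem \ref{main} is complete.\qed

\appendix

\section{The Cauchy problem}

We record the standard local theory in the form used above.

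\begin{lemma}[Local theory]\label{cauchy}
Let $\la_0>0$ and $u_0\in Q_{\la_0}+\mathcal C_c^\infty(0,\infty)$. Then \eqref{flow} has a smooth solution on a maximal interval $[0,T)$, with $u-Q_{\la_0}\in\mathcal C([0,T),\cH)$ and the following properties.

{\em (i)} For $T'<T$, $u$ and its derivatives are bounded on $[0,T']\times[0,\infty)$.

{\em (ii)} For $T'<T$, if data converge to $u_0$ in $Q_{\la_0}+\mathcal C_c^\infty(0,\infty)$, then their solutions eventually exist on $[0,T']$, and their differences with $u$ tend to $0$ in $\mathcal C([0,T'],\cH)$.

{\em (iii)} If $T<\infty$, then $u/r$ is unbounded on $[0,T)\times(0,\infty)$.
\end{lemma}

\begin{proof}
We view $\tilde u=u/r$ as a radial function on $\RR^4$. Then \eqref{flow} becomes
\begin{equation}\label{fourd}
\pa_t\tilde u=\Delta_{\RR^4}\tilde u+G(r,\tilde u),\qquad G(r,\xi)=\frac{r\xi-f(r\xi)}{r^3}.
\end{equation}
The function $f$ is odd and periodic with $f'(0)=1$. Hence $G$ is smooth on $\RR^4\times\RR$, and $|\pa_\xi G|=|1-f'(r\xi)|/r^2\lesssim\xi^2$. The function $\tilde Q=Q_{\la_0}/r$ is a smooth bounded steady state. So $w=\tilde u-\tilde Q$ solves a heat equation with source
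$$F(w)=G(r,\tilde Q+w)-G(r,\tilde Q),\qquad|\pa_wF|\le C(\la_0)(1+w^2).$$
The map $F$ is Lipschitz on bounded subsets of $L^2(\RR^4)\cap\mathcal C_0(\RR^4)$. The contraction principle gives a unique maximal solution in this space, which depends continuously on the data. It can be continued as long as $w$ is bounded, since Gronwall's lemma then controls its $L^2$ norm. This proves (iii).

Duhamel's formula and $\|\nabla e^{t\Delta}\|_{L^2\to L^2}\lesssim t^{-1/2}$ give continuity in $H^1(\RR^4)$, both in time and with respect to the data. By Hardy's inequality, $\|rw\|_{\cH}\lesssim\|\nabla w\|_{L^2(\RR^4)}$, and (ii) follows.

Elements of $\cH$ are bounded and tend to zero at $0$ and at infinity. Local parabolic regularity, applied to \eqref{fourd} for $r\le2$ and to \eqref{flow} for $r\ge1$, then gives smoothness and (i).
\end{proof}

\begin{thebibliography}{99}

\bibitem{BHK} van den Berg, J.B.; Hulshof, J.; King, J.R., Formal asymptotics of bubbling in the harmonic map heat flow, SIAM J. Appl. Math. 63 (2003), 1682--1717.

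\bibitem{Bog} Bogomol'nyi, E.B., The stability of classical solutions, Soviet J. Nuclear Phys. 24 (1976), 449--454.

\bibitem{CD} Chang, K.-C.; Ding, W.-Y., A result on the global existence for heat flows of harmonic maps from $D^2$ into $S^2$, in Nematics (Orsay, 1990), Kluwer, 1991.

\bibitem{CDY} Chang, K.-C.; Ding, W.-Y.; Ye, R., Finite-time blow-up of the heat flow of harmonic maps from surfaces, J. Differential Geom. 36 (1992), 507--515.

\bibitem{CSU} Chang, N.-H.; Shatah, J.; Uhlenbeck, K., Schr\"odinger maps, Comm. Pure Appl. Math. 53 (2000), 590--602.

\bibitem{CGMN} Collot, C.; Ghoul, T.-E.; Masmoudi, N.; Nguyen, V.T., Refined description and stability for singular solutions of the 2D Keller--Segel system, Comm. Pure Appl. Math. 75 (2022), 1419--1516.

\bibitem{CMM} C\^ote, R.; Martel, Y.; Merle, F., Construction of multi-soliton solutions for the $L^2$-supercritical gKdV and NLS equations, Rev. Mat. Iberoam. 27 (2011), 273--302.

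\bibitem{DPW} D\'avila, J.; del Pino, M.; Wei, J., Singularity formation for the two-dimensional harmonic map flow into $S^2$, Invent. Math. 219 (2020), 345--466.

\bibitem{GK} Giga, Y.; Kohn, R.V., Asymptotically self-similar blow-up of semilinear heat equations, Comm. Pure Appl. Math. 38 (1985), 297--319.

\bibitem{GGT} Guan, M.; Gustafson, S.; Tsai, T.-P., Global existence and blow-up for harmonic map heat flow, J. Differential Equations 246 (2009), 1--20.

\bibitem{GKT} Gustafson, S.; Kang, K.; Tsai, T.-P., Schr\"odinger flow near harmonic maps, Comm. Pure Appl. Math. 60 (2007), 463--499.

\bibitem{GNT} Gustafson, S.; Nakanishi, K.; Tsai, T.-P., Asymptotic stability, concentration, and oscillation in harmonic map heat-flow, Landau--Lifshitz, and Schr\"odinger maps on $\RR^2$, Comm. Math. Phys. 300 (2010), 205--242.

\bibitem{HR} Had\v zi\'c, M.; Rapha\"el, P., On melting and freezing for the 2D radial Stefan problem, J. Eur. Math. Soc. 21 (2019), 3259--3341.

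\bibitem{HV} Herrero, M.A.; Vel\'azquez, J.J.L., Explosion de solutions d'\'equations paraboliques semilin\'eaires supercritiques, C. R. Acad. Sci. Paris 319 (1994), 141--145.

\bibitem{JL} Jendrej, J.; Lawrie, A., Bubble decomposition for the harmonic map heat flow in the equivariant case, Calc. Var. Partial Differential Equations 62 (2023).

\bibitem{JXYZ} Jendrej, J.; Xu, J.; Yuan, X.; Zhao, L., Quantized slow blowup dynamics for the energy-critical Schr\"odinger map flow, arXiv:2610.20313.

\bibitem{KKO} Kim, K.; Kwon, S.; Oh, S.-J., Blow-up dynamics for smooth finite energy radial data solutions to the self-dual Chern--Simons--Schr\"odinger equation, Ann. Sci. \'Ec. Norm. Sup\'er. (2024).

\bibitem{Kim} Kim, T., No bubble trees for the 1-equivariant harmonic map heat flow and the radial energy-critical nonlinear heat equation in low dimensions, arXiv:2608.22447.

\bibitem{RR} Rapha\"el, P.; Rodnianski, I., Stable blow up dynamics for the critical co-rotational wave maps and equivariant Yang--Mills problems, Publ. Math. Inst. Hautes \'Etudes Sci. 115 (2012), 1--122.

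\bibitem{RS1} Rapha\"el, P.; Schweyer, R., Stable blowup dynamics for the 1-corotational energy critical harmonic heat flow, Comm. Pure Appl. Math. 66 (2013), 414--480.

\bibitem{RS2} Rapha\"el, P.; Schweyer, R., Quantized slow blow-up dynamics for the corotational energy-critical harmonic heat flow, Anal. PDE 7 (2014), 1713--1805; arXiv:1301.1859.

\bibitem{St85} Struwe, M., On the evolution of harmonic mappings of Riemannian surfaces, Comment. Math. Helv. 60 (1985), 558--581.

\bibitem{St88} Struwe, M., On the evolution of harmonic maps in higher dimensions, J. Differential Geom. 28 (1988), 485--502.

\bibitem{Sz} Szeg\H o, G., Orthogonal polynomials, fourth edition, Amer. Math. Soc. Colloq. Publ. 23, 1975.

\end{thebibliography}

\end{document}
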